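\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\nt}{\nabla_T}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hd}{\mathcal{H}^{d}}
\newcommand{\di}{\delta_{\mathrm{isom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fill}{Fill}

\title{\bf Optimal rigidity estimates for isometric maps from $\Sn$ to $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

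\begin{document}
\maketitle

\begin{abstract}
Luckhaus and Zemas proved that a map from $\Sn$ to $\R^n$ which stretches little and encloses almost the volume of the unit ball is $W^{1,2}$-close to a rigid motion. For $n\geq4$ they assumed an a priori bound on the gradient in $L^{2(n-2)}$. We prove an estimate which needs no a priori bound, is quadratic in the isometric deficit and linear in the isoperimetric one, and has a constant of the optimal order $n$. For the original deficits we answer their question about the a priori bound: their estimate holds under an $L^p$-bound if and only if $p\geq 2(n-1)^2/(n+1)$. We find the optimal rate below this threshold, and the sharp constants for small deficits above it. The stability estimates extend to arbitrary codimension.
\end{abstract}

\section{Introduction}

This paper concerns the stability of rigid motions among Sobolev maps from $\Sn$ to $\R^n$, $n\geq3$. By the Nash--Kuiper theorem \cite{Kuiper,Nash}, a $C^1$ isometric embedding of $\Sn$ can be far from every rigid motion, so the induced metric alone gives no stability. {\sc S.~Luckhaus} and {\sc K.~Zemas} showed that stability is restored if one also takes the enclosed volume into account.

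For $u\in W^{1,n-1}(\Sn;\R^n)$, let $0\leq\sigma_1\leq\dots\leq\sigma_{n-1}$ be the singular values of the tangential gradient $\nt u$. Let $V_n(u)$ be the signed volume, normalized by $V_n(\id)=1$, and let $P_T:=\nt\id$. We set
\[
\D(u):=\min_{O\in O(n)}\fint_{\Sn}|\nt u-OP_T|^2,\qquad
\delta(u):=\big\|(\sigma_{n-1}-1)_+\big\|_{L^2},\qquad
\varepsilon(u):=\big(1-|V_n(u)|\big)_+ .
\]

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{LZ}}]\label{thm:LZ}
Let $n\geq3$ and $M>0$. If $\|\nt u\|_{L^{2(n-2)}}\leq M$, then
\begin{equation}\label{eq:LZ}
\D(u)\leq c_{n,M}\big(\delta(u)+\varepsilon(u)\big).
\end{equation}
\end{theorem}

For $n=3$ the gradient bound is automatic in the relevant regime $\delta(u)\leq1$. For $n\geq4$ it is a real restriction. In \cite[Remark 3.10]{LZ} the authors ask whether $2(n-2)$ can be replaced by some $p\in(n-1,2(n-2))$, and observe that their method points to a negative answer. The constant in \eqref{eq:LZ} is obtained by compactness.

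Our main result needs no a priori bound. It uses the area $P_{n-1}(u):=\fint_{\Sn}\sigma_1\cdots\sigma_{n-1}$, the \emph{isoperimetric deficit}
\[
\I(u):=P_{n-1}(u)-|V_n(u)|^{\frac{n-1}{n}}\geq0,
\]
and the \emph{full isometric deficit}, measured in the Frobenius norm or in the trace norm:
\[
\di^2(u):=\fint_{\Sn}\sum_i(\sigma_i-1)^2,\qquad
\delta_*^2(u):=\fint_{\Sn}\Big(\sum_i|\sigma_i-1|\Big)^2 .
\]
Note that $\delta\leq\di\leq\delta_*\leq\sqrt{n-1}\,\di$.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that for every $n\geq3$ and every $u\in W^{1,n-1}(\Sn;\R^n)$,
\begin{equation}\label{eq:main}
\D(u)\leq Cn\big(\delta_*^2(u)+\I(u)\big).
\end{equation}
In particular, $\D(u)\leq C\big(n^2\di^2(u)+n\,\I(u)\big)$.
\end{theorem}

The order $n$ in \eqref{eq:main} is optimal. With a coefficient of this order in front of $\I$, the order $n^2$ in front of $\di^2$ is optimal too (Remark \ref{rem:NK}). The estimate can be reversed, up to a constant, for all maps when $n=3$ and for maps with a given Lipschitz bound when $n\geq4$ (Remark \ref{rem:converse}). It is the nonlinear counterpart of the Korn-type inequality \cite[Theorem 1.8]{LZ}.

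If, as in \eqref{eq:LZ}, only stretching and loss of volume are to be penalized, the a priori bound can still be dropped, provided that stretching is measured by
\[
\Theta(u):=\fint_{\Sn}\big((\sigma_{n-1})^{n-1}-1\big)_+\ \leq\ \big(1+\|(\sigma_{n-1}-1)_+\|_{L^{n-1}}\big)^{n-1}-1 .
\]

\begin{theorem}\label{thm:onesided}
For every $n\geq3$ and every $u\in W^{1,n-1}(\Sn;\R^n)$,
\begin{equation}\label{eq:onesided}
\D(u)\leq 900\,n\,\big(\Theta(u)+\varepsilon(u)\big).
\end{equation}
\end{theorem}

The order $n$ is again optimal. For $n=3$ we have $\Theta\leq2\delta+\delta^2$, so we recover \eqref{eq:LZ} with an explicit constant. For $n\geq4$, the next theorem answers the question of Luckhaus and Zemas. For $n-1<p<\infty$ set
\[
\alpha_p:=\frac{2n(p-n+1)}{(n-1)(p-2)},\qquad\text{so that}\qquad \alpha_p\geq1\iff p\geq p_n:=\frac{2(n-1)^2}{n+1}.
\]

\begin{theorem}\label{thm:threshold}
Let $n\geq4$ and $M>\sqrt{n-1}$.
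\begin{itemize}
\item[$(i)$] If $n-1<p<\infty$ and $u\in W^{1,p}(\Sn;\R^n)$ satisfies $\|\nt u\|_{L^p}\leq M$, then
\begin{equation}\label{eq:threshold}
\D(u)\leq c_{n,p,M}\Big(\delta(u)^{\min\{1,\alpha_p\}}+\varepsilon(u)\Big).
\end{equation}
\item[$(ii)$] The exponent of $\delta(u)$ in \eqref{eq:threshold} cannot be increased. If $1\leq p\leq n-1$, there are Lipschitz maps $u_j$ with $\|\nt u_j\|_{L^p}\leq M$, $\varepsilon(u_j)=0$, $\delta(u_j)\to0$ and $\inf_j\D(u_j)>0$.
\end{itemize}
In particular, an estimate of the form \eqref{eq:LZ} holds under the bound $\|\nt u\|_{L^p}\leq M$ if and only if $p\geq p_n$.
\end{theorem}

Here $\sqrt{n-1}$ is the value of $|\nt u|$ for isometric maps, and $n-1<p_n<2(n-2)$ for all $n\geq4$. Above the threshold, and for small deficits, the estimate comes from an asymptotic identity which determines the sharp constants.

\begin{theorem}\label{thm:sharp}
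Let $n\geq3$, and let $u_j\in W^{1,n-1}(\Sn;\R^n)$ satisfy $0<\eta_j:=\delta(u_j)+\varepsilon(u_j)\to0$. If $n\geq4$, assume that $(\nt u_j)$ is bounded in $L^p$ for some $p>p_n$. Then
\begin{equation}\label{eq:identity}
\D(u_j)=\fint_{\Sn}\big(|\nt u_j|^2-(n-1)\big)+\frac{2(n-1)}{n}\big(1-|V_n(u_j)|\big)+o(\eta_j).
\end{equation}
Consequently,
\begin{equation}\label{eq:sharp}
\D(u_j)\leq\big(1+o(1)\big)\Big(2(n-1)\,\delta(u_j)+\frac{2(n-1)}{n}\,\varepsilon(u_j)\Big),
\end{equation}
and neither coefficient can be lowered.
\end{theorem}

For $n=3$ the sharp coefficients are thus $4$ and $\frac43$. Finally, for maps into $\R^N$ the role of $|V_n(u)|$ is taken by the \emph{filling volume} $\Fill(u)$. This is the least mass of an integer rectifiable current bounded by $u_\#[\![\Sn]\!]$, divided by the volume of the unit ball of $\R^n$.

\begin{theorem}\label{thm:codim}
Let $N\geq n\geq3$. For $u\in W^{1,n-1}(\Sn;\R^N)$, replace $|V_n(u)|$ by $\Fill(u)$ in $\varepsilon$ and $\I$, and take the minimum in $\D$ over all linear isometries $O\colon\R^n\to\R^N$. Then Theorems \ref{thm:onesided} and \ref{thm:threshold}$(i)$ remain valid, and $\D(u)\leq c_n(\di^2(u)+\I(u))$. All constants are independent of $N$.
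\end{theorem}

We do not determine the growth of this last constant $c_n$ when $N>n$.

Let us compare these results with earlier work. The model for \eqref{eq:main} is the estimate of {\sc Friesecke, James} and {\sc M\"uller} \cite{FJM}. It was extended to self-maps of the sphere in \cite{AKM}, and of any compact manifold in \cite{CDM}. The codimension-one estimates of \cite{AKM,LN} use a bending energy, which involves derivatives of the normal, whereas $\I$ is of first order. The stability of the isoperimetric inequality itself, where no parametrization is involved, is treated in \cite{FMP} and, in higher codimension, in \cite{BDF}. For $n=3$, Theorem \ref{thm:main} is closely related to the conformal estimate \cite[Theorem 1.4]{LZ}, because $\frac12|\nt u|^2-\sigma_1\sigma_2=\frac12(\sigma_2-\sigma_1)^2$. {\sc Guerra, Lamy} and {\sc Zemas} \cite{GLZ} extended that estimate to $n\geq4$. Their theorem bounds the $(n-1)$-th power of a $W^{1,n-1}$-distance by a deficit built on the $(n-1)$-energy, which $\di$ does not control.

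From \cite{LZ} we take the idea of estimating the deficit of $u$ in the sharp Poincar\'e inequality, and from \cite{FJM,LZ} the use of Lipschitz truncation. We add three ingredients. First, we apply the sharp isoperimetric inequality to the difference of the cycles defined by $u$ and by its truncation. This shows that truncation hardly increases $\I$, and it produces the exponent $p_n$. Second, we bound the Poincar\'e deficit in such a way that the terms linear in the strain cancel, and no compactness argument is needed. Third, for large $n$ we avoid truncation by means of a weighted isoperimetric inequality, proved by optimal transport.

Section \ref{sec:notation} fixes the notation. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorems \ref{thm:onesided}, \ref{thm:threshold} and \ref{thm:codim} in Section \ref{sec:onesided}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Appendix \ref{sec:app} verifies the properties of the volume that we use.

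\section{Notation}\label{sec:notation}

\begin{tabbing}
\hspace*{2.9cm}\=\kill
$d$ \> the dimension $n-1\geq2$ of the sphere\\
$B_r,\ \omega_n,\ |E|$ \> the centered ball of radius $r$ in $\R^n$, the volume of $B_1$, the volume of $E\subset\R^n$\\
$\mu,\ \fint,\ \|\cdot\|_p$ \> the normalized measure on $\Sn$, and the corresponding integral and $L^p$-norm\\
$|A|$ \> the Frobenius norm of a linear map\\
$J_u$ \> the area element $\sigma_1\cdots\sigma_d$\\
$\nu_u$ \> for $u\colon\Sn\to\R^n$, the vector with $\langle\nu_u,z\rangle=\det(\partial_{\tau_1}u,\dots,\partial_{\tau_d}u,z)$ for all $z$,\\
\> where $(\tau_1,\dots,\tau_d,x)$ is a positive orthonormal frame; $|\nu_u|=J_u$ and $\nu_{\id}=x$\\
$V_n(u)$ \> $\fint\langle u,\nu_u\rangle$ for bounded $u$, extended to $W^{1,d}$ by continuity\\
$C$ \> a universal constant, which may change from line to line\\
$\lesssim,\ \mathcal O(\cdot)$ \> bounds up to a constant depending only on $n$ and on any subscripts
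\end{tabbing}

The first two nonzero eigenvalues of $-\Delta_{\Sn}$ are $d$ and $2n$, and the eigenfunctions for $d$ are the linear functions. Hence the \emph{Poincar\'e deficit} satisfies
\begin{equation}\label{eq:poincare}
\Pi(u):=\fint|\nt u|^2-d\fint|u|^2\geq0\qquad\text{whenever }\fint u=0 .
\end{equation}

To treat all codimensions together, we let $\V(u)$ denote either $|V_n(u)|$ (with $N=n$) or $\Fill(u)$ (with any $N\geq n$). Thus $\varepsilon=(1-\V)_+$ and $\I=P_{n-1}-\V^{d/n}$. All deficits are invariant under rigid motions of the target. The following facts are proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:volume}
Let $u,\tilde u\in W^{1,d}(\Sn;\R^N)$.
\begin{itemize}
\item[$(i)$] If $u$ is bounded, then $\V(u)\leq\fint|u|J_u$.
\item[$(ii)$] $|\V(u)-\V(\tilde u)|\leq\big(\int_{\{u\neq\tilde u\}}(J_u+J_{\tilde u})\dd\mu\big)^{n/d}$. In particular, taking $\tilde u=0$, we have $\I(u)\geq0$.
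\item[$(iii)$] If $N=n$, there is an integer-valued $\theta_u\in BV(\R^n)$ with $\int_{\R^n}\theta_u=\omega_nV_n(u)$ and $|D\theta_u|\leq u_\#(J_u\Hd)$.
\item[$(iv)$] If $u,w\colon\Sn\to\R^n$ are Lipschitz, then $V_n(u+w)-V_n(u)=n\int_0^1\fint\langle w,\nu_{u+tw}\rangle\dd t$.
\end{itemize}
\end{lemma}

If $\|\nt w\|_\infty\lesssim1$, then $|\nu_{\id+tw}-x|\lesssim|\nt w|$ for $t\in[0,1]$, and $(iv)$ gives
\begin{equation}\label{eq:volexp}
V_n(\id+w)=1+n\fint\langle w,x\rangle+\mathcal O\big(\|w\|_2\|\nt w\|_2\big).
\end{equation}

\section{The quadratic estimate: Proof of Theorem \ref{thm:main}}\label{sec:main}

We start with the examples behind the optimality statements.

\begin{remark}\label{rem:NK}
Let $0\leq\lambda<\kappa$. By the Nash--Kuiper theorem, $\lambda\,\id$ is a uniform limit of $C^1$ maps $z_j\colon\Sn\to\R^n$ with $\sigma_1=\dots=\sigma_d=\kappa$. (For $\lambda=0$ take a diagonal sequence.) Using Lemma \ref{lem:volume}$(iv)$ and the identity $\fint\nt z_j:OP_T=d\fint\langle z_j,Ox\rangle$, we get
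\begin{equation}\label{eq:NK}
V_n(z_j)\to\lambda^n,\qquad \I(z_j)\to\kappa^d-\lambda^d,\qquad \D(z_j)\to d(\kappa^2+1-2\lambda).
\end{equation}

$(i)$ Taking $\kappa=1$ and $\lambda=0$ shows that \eqref{eq:main} and \eqref{eq:onesided} fail if the factors $Cn$ and $900n$ are replaced by any number less than $2d$.

$(ii)$ Suppose that $\D\leq C_1\di^2+C_2\I$ for all maps. As in $(i)$, $C_2\geq2d$. Taking $\lambda=0$ and $\kappa^d=d/(2C_2)$ gives $C_1(1-\kappa)^2\geq\frac12$. Since $1-\kappa\leq-\log\kappa$, we obtain $C_1\geq d^2/\big(2\log^2(2C_2/d)\big)$. So if $C_2$ is of order $n$, then $C_1$ is at least of order $n^2$.

$(iii)$ Let $a\geq0$ and $0\leq t<1$ with $a+t>0$, and take $\kappa=1+a$, $\lambda^n=1-t$. Then
\[
\delta(z_j)=a,\qquad\varepsilon(z_j)\to t,\qquad\lim_j\D(z_j)\geq2d\,a+\frac{2d}{n}\,t .
\]
Hence neither coefficient in \eqref{eq:sharp} can be lowered.
\end{remark}

In Subsections \ref{sub:trunc}--\ref{sub:dim} we prove \eqref{eq:main} with a constant depending on $n$, for maps into any $\R^N$. In Subsections \ref{sub:weighted} and \ref{sub:end} we obtain the constant $Cn$ when $N=n$ is large.

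\subsection{Lipschitz truncation and the isoperimetric deficit}\label{sub:trunc}

\begin{lemma}\label{lem:trunc}
For every $u\in W^{1,d}(\Sn;\R^N)$ there is a Lipschitz map $\tilde u$ such that, with $Z:=\{u\neq\tilde u\}$,
\begin{equation}\label{eq:trunc}
\|\nt\tilde u\|_\infty\lesssim1,\qquad\int_Z\big(1+|\nt u|^2\big)\dd\mu\lesssim\delta^2(u).
\end{equation}
When $u$ is replaced by $\tilde u$, each of $\D(u)$, $\delta_*^2(u)$, $\fint|\nt u|^2$ and $\fint(\sigma_d-1)_+$ changes by $\mathcal O(\delta^2(u))$, and
\begin{equation}\label{eq:Itrunc}
-2\int_ZJ_u\dd\mu\ \leq\ \I(\tilde u)-\I(u)\ \leq\ 2\int_ZJ_{\tilde u}\dd\mu\ \lesssim\ \delta^2(u).
\end{equation}
\end{lemma}

\begin{proof}
The construction is the usual one, cf.\ \cite[Proposition A.1]{FJM}. Let $f:=|\nt u|\one_{\{\sigma_d>2\}}$. Then $|\nt u|\leq f+2\sqrt d$ and $\|f\|_2^2\leq4d\,\delta^2(u)$. On the set of Lebesgue points of $u$ where the maximal function of $f$ is at most $1$, the map $u$ is Lipschitz with a constant depending only on $n$. This follows from the scalar case, applied to $\langle u,e\rangle$ for all unit vectors $e$. Let $\tilde u$ be a Kirszbraun extension from this set. The maximal inequality gives $\mu(Z)\lesssim\|f\|_2^2$, and \eqref{eq:trunc} follows.

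The four listed quantities are defined by integrands of at most quadratic growth, and $\nt u=\nt\tilde u$ a.e.\ outside $Z$. So \eqref{eq:trunc} gives the second claim.

By Lemma \ref{lem:volume}$(ii)$ and the subadditivity of $t\mapsto t^{d/n}$,
\[
\big|\V(u)^{d/n}-\V(\tilde u)^{d/n}\big|\leq\int_Z(J_u+J_{\tilde u})\dd\mu,\qquad\text{while}\qquad P_{n-1}(\tilde u)-P_{n-1}(u)=\int_Z(J_{\tilde u}-J_u)\dd\mu .
\]
This proves \eqref{eq:Itrunc}.
\end{proof}

For $n\geq4$ the term $\int_ZJ_u\dd\mu$ is not controlled by $\delta(u)$. It cancels in the upper bound in \eqref{eq:Itrunc} because the constant in Lemma \ref{lem:volume}$(ii)$ is sharp.

\subsection{From the Poincar\'e deficit to the distance from rigid motions}

\begin{lemma}\label{lem:poincare}
If $u\in W^{1,2}(\Sn;\R^N)$ and $\fint u=0$, then $\D(u)\leq66\big(\Pi(u)+\di^2(u)\big)$.
\end{lemma}

\begin{proof}
Write $u=Ax+z$, where $z$ contains only spherical harmonics of degree at least two. Then
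\begin{equation}\label{eq:z}
\Pi(u)=\Pi(z)\geq\Big(1-\frac d{2n}\Big)\|\nt z\|_2^2\geq\frac12\|\nt z\|_2^2 .
\end{equation}
Write $A=OH$, where $O\colon\R^n\to\R^N$ is a linear isometry and $H$ is symmetric, with eigenvalues $a_i\geq0$ and orthonormal eigenvectors $e_i$. Put $a:=(a_1,\dots,a_n)$ and $\mathbf e:=(1,\dots,1)$. Then
\[
\D(Ax)\leq\fint|(A-O)P_T|^2=\frac dn|a-\mathbf e|^2 .
\]

We now bound $\di(Ax)$ from below. Let $x_i:=\langle x,e_i\rangle$, and let $e_i^T:=e_i-x_ix$ be the tangential part of $e_i$. From $\fint x_i^2=\frac1n$ and $\fint x_i^2x_j^2=\frac{1+2\delta_{ij}}{n(n+2)}$ we find $\|e_i^T\|_2^2=\frac dn$ and $\|Ae_i^T\|_2^2=\frac dnc_i^2$, where
\[
c_i:=\sqrt{(1-\gamma)a_i^2+\gamma\bar a^2},\qquad\bar a:=\frac{|a|}{\sqrt n},\qquad\gamma:=\frac{n}{d(n+2)}\leq\frac3{10}.
\]
The integrand of $\di^2$ is the squared distance of the gradient from the linear isometries $Q\colon T_x\Sn\to\R^N$. For each such $Q$,
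\[
|AP_T-Q|^2=\sum_i|Ae_i^T-Qe_i^T|^2\geq\sum_i\big(|Ae_i^T|-|e_i^T|\big)^2 .
\]
By the triangle inequality in $L^2$, it follows that $\di^2(Ax)\geq\frac dn|c-\mathbf e|^2$, where $c:=(c_1,\dots,c_n)$.

Since $a_i^2-c_i^2=\gamma(a_i^2-\bar a^2)$ and $a_i+c_i\geq\sqrt\gamma(a_i+\bar a)$, we have $|a_i-c_i|\leq\sqrt\gamma|a_i-\bar a|$. Also $|c|=|a|$, so $\sqrt n|\bar a-1|\leq|c-\mathbf e|$. Therefore
\[
|a-\mathbf e|\leq|c-\mathbf e|+\sqrt\gamma\,|a-\bar a\mathbf e|\leq(1+\sqrt\gamma)|c-\mathbf e|+\sqrt\gamma\,|a-\mathbf e| .
\]
As $\sqrt\gamma\leq\frac35$, this gives $|a-\mathbf e|\leq4|c-\mathbf e|$, and so $\sqrt{\D(Ax)}\leq4\di(Ax)$.

Both $\sqrt\D$ and $\di$ are $1$-Lipschitz with respect to the $L^2$-norm of the gradient. By \eqref{eq:z},
\[
\sqrt{\D(u)}\leq5\|\nt z\|_2+4\di(u)\leq\sqrt{50\,\Pi(u)}+4\di(u),
\]
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

From now on we write $s:=\sum_i(\sigma_i-1)$ and $\ell:=\sum_i|\sigma_i-1|$. Thus $1+s$ is the linearization of $J_u$, and $\|s\|_2\leq\|\ell\|_2=\delta_*(u)$.

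\begin{lemma}\label{lem:absorb}
Let $u\in W^{1,2}(\Sn;\R^N)$ with $\fint u=0$. Suppose that $K\geq1$, $\Gamma\geq0$ and $q\in L^\infty(\Sn)$ satisfy
\begin{equation}\label{eq:q}
1-|u|^2\leq q,\qquad|q|\leq K\big||u|-1\big|,\qquad\fint(1+s)\Big(\frac2d+q\Big)\leq\frac2d+\Gamma .
\end{equation}
Then $\D(u)\leq Cn\big(\Gamma+K^2\delta_*^2(u)\big)$.
\end{lemma}

\begin{proof}
Since $|\nt u|^2=d+2s+\sum_i(\sigma_i-1)^2$, the first and third conditions give
\[
\Pi(u)\leq\di^2(u)+d\fint\Big(\frac{2s}d+q\Big)\leq\di^2(u)+d\,\Gamma-d\fint sq .
\]
Let $O$ attain the minimum in $\D(u)$. By the second condition and \eqref{eq:poincare}, $\|q\|_2\leq K\|u-Ox\|_2\leq K\sqrt{\D(u)/d}$. Lemma \ref{lem:poincare} now yields
\[
\D(u)\leq66\Big(2\delta_*^2(u)+d\,\Gamma+K\delta_*(u)\sqrt{d\,\D(u)}\Big),
\]
and Young's inequality finishes the proof.
\end{proof}

\subsection{The estimate with a dimensional constant}\label{sub:dim}

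\begin{proposition}\label{prop:dim}
Every $u\in W^{1,d}(\Sn;\R^N)$ satisfies $\D(u)\lesssim\delta_*^2(u)+\I(u)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:trunc} and a translation, we may assume that $\|\nt u\|_\infty\lesssim1$ and $\fint u=0$. Then $\|u\|_\infty\lesssim1$. Set $q:=1-|u|^2$. By Lemma \ref{lem:volume}$(i)$, $2\V(u)\leq\fint(1+|u|^2)J_u$. Hence
\[
\fint J_u\Big(\frac2d+q\Big)\leq\frac{2n}dP_{n-1}(u)-2\V(u)=\frac{2n}d\I(u)+\frac2d\Big(n\V(u)^{d/n}-d\,\V(u)\Big)\leq\frac{2n}d\I(u)+\frac2d,
\]
where the last step is the arithmetic-geometric mean inequality. Since $|J_u-1-s|\lesssim\ell^2$ and $|q|\lesssim1$, the conditions \eqref{eq:q} hold with $K=1+\|u\|_\infty$ and some $\Gamma\lesssim\I(u)+\delta_*^2(u)$. We conclude by Lemma \ref{lem:absorb}.
\end{proof}

\begin{remark}\label{rem:converse}
In the setting of Theorem \ref{thm:main} we also have the converse bound
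\begin{equation}\label{eq:converse}
\delta_*^2(u)+\I(u)\lesssim\D(u)+\fint(\sigma_d-1)_+^d .
\end{equation}
The last term is at most $\D(u)$ if $n=3$, and at most $L^{n-3}\D(u)$ if $u$ is $L$-Lipschitz.

To prove \eqref{eq:converse}, note that $\delta^2\leq\delta_*^2\leq d\,\D$ and $J_u\lesssim1+(\sigma_d-1)_+^d$. By Lemma \ref{lem:trunc} it therefore suffices to show $\I(u)\lesssim\D(u)$ when $\|\nt u\|_\infty\lesssim1$. After a rigid motion, $u=\id+w$ with $\fint w=0$ and $\|\nt w\|_2^2=\D(u)$. Put $b:=\fint\langle w,x\rangle$, so that $b^2\leq\D(u)$. Taylor expansion gives $P_{n-1}(u)=1+db+\mathcal O(\D(u))$, and \eqref{eq:volexp} gives $|V_n(u)|^{d/n}=1+db+\mathcal O(\D(u))$. Subtracting proves the claim.
\end{remark}

\subsection{A weighted isoperimetric inequality}\label{sub:weighted}

Without truncation, $J_u$ can be compared with $1+s$ only from below. We therefore need the bound on $\fint J_u(\frac2d+q)$ from the proof of Proposition \ref{prop:dim} with $\frac2d+q$ replaced by its positive part. Set
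\[
R^2:=1+\frac2d,\qquad W(y):=\min\{|y|^2,R^2\},\qquad g(r):=\begin{cases}r^d(R^2-r^2)&\text{if }0\leq r\leq1,\\ 2/d&\text{if }r\geq1.\end{cases}
\]
The function $r^d(R^2-r^2)$ attains its maximum $2/d$ on $[0,\infty)$ at $r=1$.

\begin{proposition}\label{prop:weighted}
Let $n\geq n_0:=350^2$, and let $E\subset\R^n$ be a set of finite perimeter with $|E|=\omega_n\rho^n<\infty$. Then
\begin{equation}\label{eq:weighted}
\frac1{n\omega_n}\int_{\partial^*E}W\dd\Hd\geq R^2\rho^d-g(\rho).
\end{equation}
\end{proposition}

For $\rho\leq1$ the right-hand side is $\rho^{n+1}$, so \eqref{eq:weighted} is a truncated form of the isoperimetric inequality with weight $|y|^2$ from \cite{BBMP}. We follow the mass transport approach to isoperimetry, see \cite{FMP}.

We use the following results of Brenier and McCann, see \cite[Chapters 2 and 4]{Villani}. Let $0<|E|=|E'|<\infty$ and $E'\subset B_r$. Then there is a convex $r$-Lipschitz function $\psi$ on $\R^n$ whose gradient, the \emph{Brenier map}, pushes Lebesgue measure on $E$ forward to Lebesgue measure on $E'$. This map is invertible from $E$ to $E'$ up to null sets, and the absolutely continuous part of $D^2\psi$ has determinant $1$ a.e.\ in $E$. By the arithmetic-geometric mean inequality,
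\begin{equation}\label{eq:div}
\dv\nabla\psi\geq n\one_E\qquad\text{as measures on }\R^n .
\end{equation}

For a bounded set $F$ with $|F|=|B_t|$, define its excess moment
\[
m_F:=\frac1{\omega_n}\Big(\int_F|y|^2-\int_{B_t}|y|^2\Big)=\frac1{\omega_n}\int_F|y|^2-\frac n{n+2}t^{n+2}\geq0 .
\]
The first step of the next proof adapts the proof of Talagrand's inequality in \cite{CE}.

\begin{lemma}\label{lem:corr}
Let $F,G\subset\R^n$ be bounded with $|F|=|G|=|B_t|>0$. Let $\psi\colon\R^n\to\R$ be convex, and suppose that $\nabla\psi$ pushes Lebesgue measure on $F$ forward to Lebesgue measure on $G$. Then
\[
\frac1{\omega_n}\int_F\langle y,\nabla\psi(y)\rangle\dd y\geq\frac n{n+2}t^{n+2}-\sqrt{m_Fm_G}.
\]
If $G\subset B_\rho$, then moreover $m_G\leq n\rho t^n(\rho-t)$.
\end{lemma}

\begin{proof}
Let $Y_F$ and $Y_G$ be the Brenier maps from $B_t$ to $F$ and to $G$. Testing \eqref{eq:div} with $\frac12(t^2-|x|^2)_+$ gives
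\[
\int_{B_t}\langle Y_F-x,x\rangle\geq0,\qquad\text{hence}\qquad\int_{B_t}|Y_F-x|^2\leq\int_{B_t}\big(|Y_F|^2-|x|^2\big)=\omega_nm_F .
\]
The same holds for $G$. Let $\psi^*$ be the Legendre transform of $\psi$. Then
\[
\int_F\langle y,\nabla\psi\rangle=\int_F\psi+\int_G\psi^*=\int_{B_t}\big(\psi(Y_F)+\psi^*(Y_G)\big)\geq\int_{B_t}\langle Y_F,Y_G\rangle\geq\int_{B_t}|x|^2+\int_{B_t}\langle Y_F-x,Y_G-x\rangle .
\]
The Cauchy--Schwarz inequality gives the first claim.

Among subsets of $B_\rho$ of given volume, the outer shell has the largest moment. Hence $m_G\leq m^*(\rho)$, where
\[
m^*(r):=\frac n{n+2}\Big(r^{n+2}-(r^n-t^n)^{\frac{n+2}n}-t^{n+2}\Big),\qquad r\geq t .
\]
We have $m^*(t)=0$ and $(m^*)'(r)=nr^{n+1}\big(1-(1-t^n/r^n)^{2/n}\big)\leq nrt^n$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
We may assume $\rho>0$. Let $S$ be the Brenier map from $E$ to $B_\rho$. Set $F:=E\cap B_R$ and $G:=S(F)$, and define $t\leq\min\{\rho,R\}$ by $|F|=|G|=|B_t|$. Apply the divergence theorem on $E$ to the product of $W$ with a mollification of $S$, and pass to the limit. Since $|S|\leq\rho$, \eqref{eq:div} gives
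\[
\rho\int_{\partial^*E}W\dd\Hd\geq\int_E\big(nW+\langle\nabla W,S\rangle\big)=nR^2|E\setminus F|+n\int_F|y|^2+2\int_F\langle y,S\rangle .
\]
If $t=0$, this proves \eqref{eq:weighted}. Otherwise Lemma \ref{lem:corr} yields
\[
\frac\rho{n\omega_n}\int_{\partial^*E}W\dd\Hd\geq R^2\rho^n-t^n(R^2-t^2)-X,\qquad X:=\frac2n\sqrt{m_Fm_G}-m_F .
\]
It remains to show that
\begin{equation}\label{eq:goal}
X\leq\Sigma:=\rho\,g(\rho)-t^n(R^2-t^2).
\end{equation}
By Young's inequality and Lemma \ref{lem:corr},
\begin{equation}\label{eq:X}
X\leq\frac{m_G}{n^2}\leq\frac1n\,\rho t^n(\rho-t).
\end{equation}
There are three cases.

\emph{Case 1: $\rho\leq1$.} Since $nR^2-(n+2)=\frac2d$,
\[
\Sigma=\int_t^\rho r^d\big(nR^2-(n+2)r^2\big)\dd r\geq\frac2d\,t^d(\rho-t).
\]
As $\rho t\leq1$, \eqref{eq:goal} follows from \eqref{eq:X}.

\emph{Case 2: $\rho>1$ and $\rho t^n\leq2$.} Since $t^d(R^2-t^2)\leq\frac2d$, we have $\Sigma\geq\frac2d(\rho-t)$, and \eqref{eq:X} again suffices.

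\emph{Case 3: $\rho>1$ and $\rho t^n>2$.} For $n\geq9$ we have $R^2\leq\frac54$ and $R^{n+2}\leq e^{(n+2)/d}\leq4$. Put $\zeta:=t^d$. Since $\rho t^n=(\rho/t)\,\zeta\,t^2$ and $(\frac54)^3<2$, either $\rho/t\geq\frac54$ or $\zeta\geq\frac54$. From $t^2\geq1+\frac2d\log\zeta$ we get
\[
\frac d{2\rho}\,t^n(R^2-t^2)\leq\frac t\rho\,\zeta(1-\log\zeta)\leq\max\Big\{\frac45,\ \frac54\Big(1-\log\frac54\Big)\Big\}\leq\frac{49}{50}.
\]
Thus $\Sigma\geq\rho/(25n)$. On the other hand,
\[
m_G\leq t^n\rho^2\leq4\rho^2,\qquad m_F\leq t^n(R^2-t^2)+\frac{2t^{n+2}}{n+2}\leq\frac{2R}d+\frac8{n+2}\leq\frac{11}n .
\]
Hence $X\leq\frac2n\sqrt{m_Fm_G}\leq14\rho\,n^{-3/2}$, which is at most $\rho/(25n)$ for $n\geq n_0$.
\end{proof}

\subsection{Completion of the proof}\label{sub:end}

We first pass from sets to maps, which may cover parts of $\R^n$ several times.

\begin{lemma}\label{lem:key}
If $n\geq n_0$ and $u\in W^{1,d}(\Sn;\R^n)$, then $\displaystyle\fint J_u\,\big(R^2-|u|^2\big)_+\leq\frac2d+\frac{2n}d\,\I(u)$.
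\end{lemma}

\begin{proof}
Note that $1+R^2=\frac{2n}d$, and let $h(r):=\frac{2n}dr^d-g(r)$. The quotient $h(r)/r^n$ equals $r^{-1}+r$ on $(0,1]$ and $\frac2d(nr^{-1}-r^{-n})$ on $[1,\infty)$, so it is nonincreasing.

Let $\theta_u$ be as in Lemma \ref{lem:volume}$(iii)$. For integers $k\geq1$ put $E_k:=\{|\theta_u|\geq k\}$ and write $|E_k|=\omega_n\rho_k^n$. Define $\rho$ by $\rho^n:=\sum_k\rho_k^n=\omega_n^{-1}\int|\theta_u|\geq|V_n(u)|$. We use in turn the coarea formula, the isoperimetric inequality together with Proposition \ref{prop:weighted}, and the monotonicity of $h(r)/r^n$:
\[
\fint J_u\big(1+W(u)\big)\geq\sum_k\frac1{n\omega_n}\int_{\partial^*E_k}(1+W)\dd\Hd\geq\sum_kh(\rho_k)\geq h(\rho)\geq\frac{2n}d|V_n(u)|^{d/n}-\frac2d .
\]
Since $(R^2-|u|^2)_+=\frac{2n}d-(1+W(u))$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:dim} covers the finitely many $n<n_0$. Let $n\geq n_0$ and assume $\fint u=0$. With $s_\pm:=\sum_i(\sigma_i-1)_\pm\geq0$ we have pointwise
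\[
J_u\geq(1+s_+)(1-s_-)_+\geq1+s-s_+s_-\geq1+s-\tfrac14\ell^2 .
\]
Set $q:=1-W(u)$. Then $q\geq1-|u|^2$, $|q|\leq3\big||u|-1\big|$, and $\frac2d+q=(R^2-|u|^2)_+\in[0,2]$. By Lemma \ref{lem:key},
\[
\fint(1+s)\Big(\frac2d+q\Big)\leq\fint J_u\big(R^2-|u|^2\big)_++\frac12\delta_*^2(u)\leq\frac2d+3\,\I(u)+\frac12\delta_*^2(u).
\]
Lemma \ref{lem:absorb} with $K=3$ gives \eqref{eq:main}.
\end{proof}

\section{One-sided deficits: Proofs of Theorems \ref{thm:onesided}, \ref{thm:threshold} and \ref{thm:codim}}\label{sec:onesided}

In the first two subsections the target is any $\R^N$, and $\V$ is either of the two volumes.

\subsection{Proof of Theorem \ref{thm:onesided}}

Assume $\fint u=0$. Let $\Lambda:=\max\{1,\sigma_d\}$, so that $\Theta(u)=\fint(\Lambda^d-1)$. From $J_u\leq\min\{1,\sigma_1\}\Lambda^d$ we get $(1-\sigma_1)_+\leq\Lambda^d-J_u$. Hence, for $k=1,2$,
\[
\max_i|\sigma_i-1|^k\leq(\Lambda^d-1)+(\Lambda^d-J_u).
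\]
Since $P_{n-1}(u)\geq\V(u)^{d/n}\geq1-\varepsilon(u)$, integration gives
\begin{equation}\label{eq:strain}
\fint\max_i|\sigma_i-1|^k\leq2\Theta(u)+\varepsilon(u),\qquad k=1,2 .
\end{equation}

Next we bound $\fint|u|^2$ from below. Let $\hat u$ be the composition of $u$ with the nearest point projection onto $\{|y|\leq3\}$. Then $J_{\hat u}\leq J_u$, so Lemma \ref{lem:volume}$(i)$ and $(ii)$ give
\[
\V(u)\leq\fint\min\{|u|,3\}J_u+m^{n/d},\qquad m:=2\int_{\{|u|>3\}}J_u\dd\mu .
\]
Let $f(r):=r$ for $r\leq3$ and $f(r):=5$ for $r>3$. Then $f(r)\leq\min\{5,\frac12(1+r^2)\}$. Using $\min\{1,m^{n/d}\}\leq m$ and $J_u\leq\Lambda^d$, we obtain
\[
1-\varepsilon(u)=\min\{1,\V(u)\}\leq\fint f(|u|)J_u\leq\frac12+\frac12\fint|u|^2+5\Theta(u).
\]
Also $|\nt u|^2\leq d\Lambda^2\leq d+2(\Lambda^d-1)$, because $d\geq2$. Therefore
\[
\Pi(u)\leq2\Theta(u)+d\big(10\Theta(u)+2\varepsilon(u)\big)\leq d\big(11\Theta(u)+2\varepsilon(u)\big).
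\]
By \eqref{eq:strain}, $\di^2(u)\leq d(2\Theta(u)+\varepsilon(u))$. Lemma \ref{lem:poincare} gives $\D(u)\leq66d\,(13\Theta(u)+3\varepsilon(u))$, which implies \eqref{eq:onesided}.\qed

\subsection{Proof of Theorem \ref{thm:threshold}$(i)$ and of Theorem \ref{thm:codim}}

Let $\tilde u$ and $Z$ be as in Lemma \ref{lem:trunc}. Since $\|\nt\tilde u\|_\infty\lesssim1$,
\begin{equation}\label{eq:Thetatilde}
\Theta(\tilde u)\lesssim\fint\big(\sigma_d(\tilde u)-1\big)_+\lesssim\delta(u)+\delta^2(u).
\end{equation}
Write $d=2\vartheta+p(1-\vartheta)$ with $\vartheta:=\frac{p-d}{p-2}\in(0,1)$. H\"older's inequality and \eqref{eq:trunc} give
\[
\int_Z(J_u+J_{\tilde u})\dd\mu\lesssim\int_Z(1+|\nt u|)^d\dd\mu\leq\Big(\int_Z(1+|\nt u|)^2\dd\mu\Big)^\vartheta(1+M)^{p(1-\vartheta)}\lesssim_{p,M}\delta(u)^{2\vartheta}.
\]
Since $2\vartheta n/d=\alpha_p$, Lemma \ref{lem:volume}$(ii)$ yields
\begin{equation}\label{eq:voldiff}
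|\V(u)-\V(\tilde u)|\lesssim_{p,M}\delta(u)^{\alpha_p}.
\end{equation}
We apply Theorem \ref{thm:onesided} to $\tilde u$ and use Lemma \ref{lem:trunc} once more, to get
\[
\D(u)\lesssim_{p,M}\delta(u)+\delta^2(u)+\delta(u)^{\alpha_p}+\varepsilon(u).
\]
As $\delta(u)\leq M$, this proves \eqref{eq:threshold}.

No constant in this proof, in the preceding one, or in Proposition \ref{prop:dim} depends on $N$. Hence Theorem \ref{thm:codim} is proved as well.\qed

\subsection{Proof of Theorem \ref{thm:threshold}$(ii)$}

For $p\geq p_n$, apply Remark \ref{rem:NK}$(iii)$ with $t=0$ and $a\to0$. For $p<p_n$ we wrinkle the sphere and then restore the lost volume by a concentrated bubble.

Let $t>0$ be small. By \eqref{eq:NK} with $\kappa=1$ and $\lambda^n=1-t$, there is a $C^1$ isometric map $z$ with $V_n(z)\geq1-2t$ and $\D(z)\geq t$. Let $\xi\in\R^d$ be positively oriented normal coordinates around a point of $\Sn$. For small $r>0$ define $\chi_r\colon\Sn\to\Sn$ by $\chi_r(\xi):=2(|\xi|-r)_+\,\xi/|\xi|$ for $|\xi|\leq2r$, and as the identity elsewhere. This map is $2$-Lipschitz and collapses the cap $\{|\xi|\leq r\}$ to its center.

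Fix a Lipschitz map $\Phi\colon\R^d\to\R^n$ which vanishes outside the unit ball and satisfies
\[
\int_{\R^d}\det(\partial_1\Phi,\dots,\partial_d\Phi,\Phi)=n\omega_n .
\]
A parametrization of a unit sphere through the origin will do. With $b:=(2t)^{1/n}$, set
\[
u:=z\circ\chi_r+b\,\Phi(\xi/r),
\]
where the last term is extended by zero outside the cap. By a change of variables, the complement of the cap contributes $V_n(z)$ to $V_n(u)$. The cap contributes $b^n$, since $z\circ\chi_r$ is constant there and the minors of $\nabla\Phi$ have integral zero. Thus $V_n(u)\geq1$ and $\varepsilon(u)=0$. Since $u=z$ outside $\{|\xi|\leq2r\}$, for $r\leq b$ we have
\begin{equation}\label{eq:example}
\D(u)\geq t-c_nr^d,\qquad\delta^2(u)\lesssim b^2r^{d-2},\qquad\|\nt u\|_p^p\leq d^{p/2}+c_{n,p}\,b^pr^{d-p}.
\end{equation}

Suppose that $d<p<p_n$. Choose $r:=Kb^{p/(p-d)}$, with $K$ so large that $d^{p/2}+c_{n,p}K^{d-p}\leq M^p$, and let $t\to0$. Then $r=o(b)$ and $\|\nt u\|_p\leq M$. Since $p<p_n<nd$, we have $\frac{pd}{p-d}>n$, so $r^d=o(t)$ and eventually $\D(u)\geq t/2$. Finally,
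\[
\delta^2(u)\lesssim_Kb^{2+\frac{p(d-2)}{p-d}}=b^{\frac{d(p-2)}{p-d}}=(2t)^{2/\alpha_p}.
\]
Hence $\delta(u)^\beta=o(\D(u))$ for every $\beta>\alpha_p$, as claimed.

For $p\leq d$ it suffices to treat $p=d$, because $\|\cdot\|_p\leq\|\cdot\|_d$. Fix $t$ so small that $d^{d/2}+c_{n,d}\,b^d\leq M^d$, and let $r\to0$. Since $d\geq3$, \eqref{eq:example} shows that $\delta(u)\to0$, while $\liminf\D(u)\geq t$.\qed

\section{The sharp constants: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\emph{Step 1: reduction to Lipschitz maps.} We may assume $p<\infty$. Let $\tilde u_j$ be the truncation of $u_j$ from Lemma \ref{lem:trunc}. Then $|V_n(u_j)|-|V_n(\tilde u_j)|=o(\eta_j)$. For $n\geq4$ this follows from \eqref{eq:voldiff}, since $\alpha_p>1$. For $n=3$ the difference is $\mathcal O(\delta^3(u_j))$, by \eqref{eq:trunc} and Lemma \ref{lem:volume}$(ii)$. The other two terms in \eqref{eq:identity} change by $\mathcal O(\eta_j^2)$. It therefore suffices to prove \eqref{eq:identity} for $\tilde u_j$, with the same numbers $\eta_j$.

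By \eqref{eq:Thetatilde} and the above, $\Theta(\tilde u_j)+\varepsilon(\tilde u_j)\lesssim\eta_j$ for large $j$. Theorem \ref{thm:onesided} and \eqref{eq:strain} give
\begin{equation}\label{eq:small}
\D(\tilde u_j)\lesssim\eta_j,\qquad\big\|\nt\tilde u_j^t\nt\tilde u_j-I_x\big\|_1\lesssim\eta_j,
\end{equation}
where $I_x$ is the identity of $T_x\Sn$. After a rigid motion, $\tilde u_j=\id+w_j$ with $\fint w_j=0$ and $\|\nt w_j\|_2^2=\D(\tilde u_j)$. Since the identity attains the minimum in $\D(\tilde u_j)$, we have $\fint\langle w_j,\Omega x\rangle=0$ for all skew-symmetric matrices $\Omega$.

\emph{Step 2: $\|w_j\|_2=o(\sqrt{\eta_j})$.} By \eqref{eq:small}, the maps $w_j/\sqrt{\eta_j}$ are bounded in $W^{1,2}$. Let $w$ be the weak limit of a subsequence. In the identity
\[
2(P_T^t\nt w_j)_{\mathrm{sym}}=\big(\nt\tilde u_j^t\nt\tilde u_j-I_x\big)-\nt w_j^t\nt w_j,
\]
the right-hand side is $\mathcal O(\eta_j)$ in $L^1$. Hence $(P_T^t\nt w)_{\mathrm{sym}}=0$. For $n\geq3$, the classical infinitesimal rigidity of the sphere states that every such field has the form $w(x)=\Omega x+b$, with $\Omega$ skew-symmetric and $b\in\R^n$; see \cite[Chapter 12]{Spivak} and \cite[Subsection 5.3]{LZ}. (The $W^{1,2}$ case reduces to the smooth one by averaging $Q^tw(Qx)$ against a smooth approximate identity on $SO(n)$.) The orthogonality conditions from Step 1 pass to the limit and force $w=0$. The claim follows from the compact embedding of $W^{1,2}$ in $L^2$.

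\emph{Step 3: conclusion.} By \eqref{eq:volexp} and Step 2,
\[
V_n(\tilde u_j)=1+n\fint\langle w_j,x\rangle+o(\eta_j),
\]
which is positive for large $j$. Expanding the square and integrating by parts, we also have
\[
\fint\big(|\nt\tilde u_j|^2-d\big)=\D(\tilde u_j)+2d\fint\langle w_j,x\rangle .
\]
Eliminating $\fint\langle w_j,x\rangle$ gives \eqref{eq:identity}. Then \eqref{eq:sharp} follows from $\fint(|\nt u_j|^2-d)\leq2d\,\delta(u_j)+d\,\delta^2(u_j)$ and $1-|V_n(u_j)|\leq\varepsilon(u_j)$. The coefficients are sharp by Remark \ref{rem:NK}$(iii)$.\qed

\appendix

\section{Properties of the volume: Proof of Lemma \ref{lem:volume}}\label{sec:app}

\emph{The signed volume.} We refer to \cite[Section 2]{GLZ} for background. Since $d\geq2$, the space $W^{1,d}(\Sn)$ embeds in the trace space $W^{1-1/n,n}(\Sn)$. So the harmonic extension $U$ of $u$ lies in $W^{1,n}(B_1;\R^n)$ and depends continuously on $u$. Piola's identity $\dv\operatorname{cof}\nabla U=0$ and smooth approximation give
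\[
\omega_nV_n(u)=\int_{B_1}\det\nabla U,\qquad\int_{B_1}(\dv X)(U)\det\nabla U=\int_{\Sn}\langle X(u),\nu_u\rangle\dd\Hd\quad\text{for }X\in C_c^1(\R^n;\R^n).
\]
Part $(i)$ is immediate from $|\nu_u|=J_u$. Part $(iv)$ follows for smooth maps by differentiating the first formula and using Piola's identity, and for Lipschitz maps by approximation.

By the area formula, $\theta_u(y):=\sum_{x\in U^{-1}(y)}\operatorname{sgn}\det\nabla U(x)$ defines an integer-valued function in $L^1(\R^n)$. The two formulas above say that $\int\theta_u=\omega_nV_n(u)$ and $D\theta_u=-u_\#(\nu_u\Hd)$. This proves $(iii)$.

For $(ii)$, put $m:=\int_{\{u\neq\tilde u\}}(J_u+J_{\tilde u})\dd\mu$ and $\theta:=\theta_u-\theta_{\tilde u}$. Since $\nu_u=\nu_{\tilde u}$ a.e.\ on $\{u=\tilde u\}$, we have $|D\theta|(\R^n)\leq n\omega_nm$. As $\theta$ is integer-valued, the sharp Sobolev inequality in $BV$ gives
\[
\omega_n|V_n(u)-V_n(\tilde u)|\leq\int_{\R^n}|\theta|\leq\int_{\R^n}|\theta|^{n/d}\leq\omega_nm^{n/d}.
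\]

\emph{The filling volume.} The current $T_u=u_\#[\![\Sn]\!]$ is defined by $T_u(\omega):=\int_{\Sn}u^*\omega$ for smooth compactly supported $d$-forms $\omega$. Its mass measure satisfies $\|T_u\|\leq u_\#(J_u\Hd)$. By smooth approximation and the Federer--Fleming compactness theorem \cite[Theorem 27.3]{Simon}, it is an integer rectifiable cycle.

If $u$ is bounded, the cone over $T_u$ with vertex $0$ has boundary $T_u$ and mass at most $\frac1n\int|y|\dd\|T_u\|\leq\omega_n\fint|u|J_u$. This proves $(i)$.

With $m$ as above, the cycle $T_u-T_{\tilde u}$ has mass at most $n\omega_nm$. Almgren's theorem \cite{Almgren} states that every compactly supported integral $d$-cycle in $\R^N$ of mass at most $n\omega_nm$ bounds an integral current of mass at most $\omega_nm^{n/d}$. This gives $(ii)$ for bounded maps. In general, compose $u$ and $\tilde u$ with the projection onto a ball, which does not increase $m$, and let the radius tend to infinity. By the compactness theorem and the lower semicontinuity of mass, a subsequence of the fillings converges to a filling of $T_u-T_{\tilde u}$ of mass at most $\omega_nm^{n/d}$.\qed

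\end{document}
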